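\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\og}{\overline{\mathfrak{g}}}
\newcommand{\oh}{\overline{\mathfrak{h}}}
\newcommand{\on}{\overline{\mathfrak{n}}}
\newcommand{\ob}{\overline{\mathfrak{b}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
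\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Soergel theory for category $\mathcal{O}$ of Takiff algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all blocks of category $\cO$, and of its thick version, for the
Takiff algebra $\fg\otimes\C[t]/(t^{n+1})$ of any reductive Lie algebra $\fg$,
in terms of invariants of the Weyl group. We prove analogues of Soergel's
Struktursatz and Endomorphismensatz. For $n=1$, we classify all blocks up to
equivalence and find that they have continuous moduli.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Category $\cO$ for a semi-simple Lie algebra, see \cite{BGG}, is understood on
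two levels. Kazhdan--Lusztig theory gives its composition multiplicities.
Soergel's theory \cite{Soe} gives the category itself, by means of a functor
$\V$ to modules over the center of the enveloping algebra. This functor is full
and faithful on projective objects (the Struktursatz), and all its endomorphisms
come from the center (the Endomorphismensatz). Fiebig \cite{Fi} determined the
image of all deformed modules with a Verma flag. One consequence of the theory
is that a given Lie algebra has only finitely many blocks up to equivalence.
They are classified in \cite{Co}.

Much less is known for non-reductive Lie algebras. After the study of the
Schr{\"o}dinger algebra in \cite{DLMZ}, Mazorchuk and S{\"o}derberg \cite{MS}
considered the smallest of the Takiff algebras
$\og=\fg\otimes\C[t]/(t^{n+1})$ from \cite{Ta,RT}, with $\fg=\mathfrak{sl}_2$
and $n=1$. They found the blocks and the Gabriel quivers of $\cO$ and of its
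thick version $\tO$. The category itself was determined for the blocks with one
simple object.

Later work on general $\og$ is mainly concerned with the first of the two
levels. Chaffe \cite{Ch} and Chaffe and Topley \cite{CT} computed the
composition multiplicities of Verma modules, whose simplicity had been decided
by Wilson \cite{Wi}. Further character formulae appear in \cite{CHZ}. The papers
\cite{Ch,CT} also reduce every block of $\cO$ to a block, for a Levi subalgebra,
whose highest weights vanish in degree $t^n$. These remaining blocks, called
{\em difficult} in \cite{MS}, have infinitely many simple objects and Verma
modules of infinite length. We are not aware of a description of them in the
literature.

The present paper reaches the second level, for every reductive $\fg$ and every
$n\geq1$. Our main results are the following.
\begin{itemize}
\item The functor $\V$ of Whittaker coinvariants is an equivalence between
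deformed modules with a Verma flag and a category of triangular matrices of
differential operators, defined using only the Weyl group and the roots, see
Theorems~\ref{struktur} and~\ref{image}. This describes every block of $\cO$ and
of $\tO$, see Theorem~\ref{blocks}. For $n=1$, the description uses only
finitely generated modules over a power series ring, see Proposition~\ref{none}.
\item The Endomorphismensatz holds, and the center of every block is a formal
power series ring, see Theorem~\ref{endo}.
\item For $n=1$, we classify the blocks of $\cO$ and of $\tO$ up to equivalence,
see Theorem~\ref{classification}. A complete invariant consists of the rank of
$\fg$, a root system with a choice of positive roots, and a complex weight
modulo the root lattice.
\end{itemize}
The last result is the opposite of what happens for $n=0$. For example, the
difficult blocks of $\cO$ for Takiff $\mathfrak{sl}_2$ are indexed by $\C/2\Z$
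and are pairwise non-equivalent, although all but two of them have the same
Gabriel quiver. For $n>1$ we do not obtain a classification, but our description
produces equivalences induced by non-linear transformations of weights, see
Corollary~\ref{nonlinear}.

The realization of $\V$ by a Whittaker functor goes back to \cite{Ko2,Ba}, and
coinvariants are used in this way for Lie superalgebras in \cite{BG}. Whittaker
modules for $\og$ are studied in \cite{He}. The idea of deforming and then
localizing in codimension one is taken from \cite{AJS,Fi}. The main new
difficulty is that the Cartan subalgebra of $\og$ is not ad-diagonalizable, so
that the deformation parameters do not act centrally. This is why differential
operators appear.

Section~\ref{s2} contains the preliminaries. In Section~\ref{s3} we prove the
Struktursatz, and in Section~\ref{s4} we find the image of $\V$ and describe the
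blocks. Section~\ref{s5} computes their centers. The classification is in
Section~\ref{s6}.

\section{Takiff algebras and their modules}\label{s2}

\subsection{Takiff algebras}

We work over $\C$, and all functors are $\C$-linear. Let
$\fg=\fn_-\oplus\fh\oplus\fn_+$ be a reductive Lie algebra of rank $r=\dim\fh$,
and set $\mathfrak{b}=\fh\oplus\fn_+$. We have the roots $\Phi\supset\Phi^+$,
the coroots $h_\alpha$, the root lattice $Q$, the Weyl group $W$ and the
half-sum $\rho$ of the positive roots. Let $f_i\in\fn_-$ be the Chevalley
generators attached to the simple roots $\alpha_i$.

Fix $n\geq1$. For $\mathfrak{a}\subset\fg$, set
$\overline{\mathfrak{a}}:=\mathfrak{a}\otimes\C[t]/(t^{n+1})$. The algebra
$U:=U(\og)$ is graded by $Q$. For $\lambda\in\oh^*$, define
$\lambda_j\in\fh^*$ by $\lambda_j(h)=\lambda(ht^j)$, and put
\[
\lambda(t):=\lambda_n+\lambda_{n-1}t+\dots+\lambda_0t^n .
\]
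The same notation is used for $\og^*$. We identify $\fh^*$ with the set of
$\lambda$ such that $\lambda_j=0$ for $j>0$. We write $\mu\leq\lambda$ if
$\lambda-\mu$ is a sum of positive roots.

As in \cite{MS}, {\em thick category} $\tO$ consists of the finitely generated
$\og$-modules on which $\ob$ acts locally finitely. Its full subcategory $\cO$
consists of those on which $\fh$ acts diagonalizably. We denote by
$\Delta(\lambda)$ the Verma module, by $v_\lambda$ its generator and by
$L(\lambda)$ its simple quotient. Each $M\in\tO$ has a finite filtration by
quotients of Verma modules, and is the direct sum of its finite dimensional
generalized weight spaces $M^\nu$, for $\nu\in\oh^*$.

\subsection{The center}

Choose homogeneous free generators $p_1,\dots,p_r$ of
$\C[\fg^*]^{\fg}=\C[\fh^*]^W$ such that the non-linear ones are invariants of
$[\fg,\fg]$. Let $\pi=(p_1,\dots,p_r):\fh^*\to\C^r$. Recall that the stabilizer
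$W_x$ of $x\in\fh^*$ is generated by the reflections $s_\alpha$ with
$x(h_\alpha)=0$, that $\fh^*/W_x\to\fh^*/W$ is {\'e}tale at $x$, and that
\begin{equation}\label{kernel}
\ker d\pi_x=\mathrm{span}\{\alpha\in\Phi\,:\,x(h_\alpha)=0\}.
\end{equation}

For $0\leq j\leq n$ and $x\in\og^*$, let $p_{ij}(x)$ be the coefficient of $t^j$
in $p_i(x(t))$. By \cite{RT}, the $p_{ij}$ freely generate $\C[\og^*]^{\og}$.
Hence their images $z_{ij}$ under the Duflo isomorphism freely generate the
center $Z$ of $U$. The central character $\chi_\lambda$ of $\Delta(\lambda)$ is
given by
\begin{equation}\label{HC}
\sum_j\chi_\lambda(z_{ij})t^j\equiv
p_i\big(\lambda(t)+(n+1)\rho t^n\big)\pmod{t^{n+1}}.
\end{equation}
For regular $\lambda_n$, this is the defining property of the Duflo isomorphism,
see Section~10.4 in \cite{Di}, applied to the solvable polarization $\ob$. The
general case follows by density; see also \cite{Ge}. Let $\delta\in Z$ be the
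element with $\chi_\lambda(\delta)=\prod_{\alpha\in\Phi}\lambda_n(h_\alpha)$,
for all $\lambda$.

\subsection{Blocks}

From now on we fix $\lambda\in\oh^*$ and set
\[
\Phi_\lambda:=\{\alpha\in\Phi:\lambda_n(h_\alpha)=0\},\quad
\Phi_\lambda^+:=\Phi_\lambda\cap\Phi^+,\quad
\Lambda:=\lambda+Q,\quad \Xi:=\lambda+\Z\Phi_\lambda .
\]
By \eqref{kernel} and \eqref{HC}, a weight $\nu\in\Lambda$ satisfies
$\chi_\nu=\chi_\lambda$ if and only if $\nu\in\Xi$. Therefore, for
$\cX\in\{\cO,\tO\}$, the modules whose simple subquotients have highest weights
in $\Xi$ form a direct summand $\cX(\Xi)$ of $\cX$. We call it a {\em block}.
Its indecomposability will follow from Theorem~\ref{endo}.

Fix any homomorphism $\hgt:Q\to\Z$ which is positive on $\Phi^+$. The
{\em height} of $\nu\in\Lambda$ is $\hgt\nu:=\hgt(\nu-\lambda)$.

\subsection{Deformation}

Let $S$ be the ring of formal power series in $x=(x_0,\dots,x_n)\in\oh^*$, with
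maximal ideal $\fm_S$. Let $\cD$ be the ring of differential operators (of
finite order) with coefficients in $S$. For $\alpha\in\Phi_\lambda^+$, put
$u_\alpha:=x_n(h_\alpha)\in S$, and let $\ell_\alpha(Y)$ be the length of the
localization of an $S$-module $Y$ at the prime $(u_\alpha)$.

Set $R:=Z\otimes\C[x_0]$. For $\nu\in\Lambda$, define
\[
\gamma_\nu:R\to S,\qquad z\otimes g\mapsto\chi_{\nu+x}(z)\,g(x_0),
\]
and let $S_\nu$ be $S$ viewed as an $R$-module via $\gamma_\nu$. The element
$\gamma_\nu(\delta)$ does not depend on $\nu$, and we denote it by $\delta$
again. Up to a unit, it is $\prod_{\alpha\in\Phi^+_\lambda}u_\alpha^2$. Let
$\widehat R$ be the completion of $R$ at $\fm:=\gamma_\lambda^{-1}(\fm_S)$.

Suppose that $N(h)$, for $h\in\oh$, is a linear family of commuting nilpotent
endomorphisms of an $S$-module $Y$. Taylor's formula gives a second $S$-module
structure on $Y$, in which $x(h)$ acts as $x(h)+N(h)$. We call it a {\em twist}
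of the first. Twisting does not change the class of differential operators to
or from $Y$. It does not change $\ell_\alpha(Y)$ either, since the two
structures agree on the layers of a finite filtration.

Let $\cK$ be the category of graded $U$-modules
$M=\bigoplus_{\nu\in\Lambda}M^\nu$ such that the heights of the weights are
bounded from above, each $M^\nu$ is a finitely generated $S$-module, and
$h\in\oh$ acts on $M^\nu$ as $\nu(h)+x(h)$. Morphisms are graded and linear over
$U$ and $S$. This category contains $\tO(\Xi)$. As $\mathrm{ad}(h)-\beta(h)$ is
locally nilpotent on $U_\beta$, elements of $U$ act between weight spaces by
differential operators, in particular continuously. They commute with
$\C[x_0]\subset S$. Thus $R$ acts on objects of $\cK$ by natural endomorphisms,
and $M\in\tO(\Xi)$ lies in $\cO$ exactly when $x_0$ acts as zero.

For any $S$-module $Y$, set $\Delta_Y(\nu):=U\otimes_{U(\ob)}Y$, where
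$\on_+Y=0$ and $h\in\oh$ acts on $Y$ as $\nu(h)+x(h)$. If $Y$ is finitely
generated, then $\Delta_Y(\nu)\in\cK$, the $S$-structure on a weight space
$U(\on_-)_\beta\otimes Y$ being a twist of the obvious one. We have
$\Hom_\cK(\Delta_S(\nu),M)=(M^\nu)^{\on_+}$.

For $M\in\cK$, let $M_{\geq j}$ be the submodule generated by the weight spaces
of height at least $j$, and let $\gr M:=\bigoplus_jM_{\geq j}/M_{>j}$. Denote by
$\cF$ the full subcategory of $\cK$ consisting of all $M$ with a {\em Verma
flag}, that is, with
$\gr M\cong\Delta_S(\nu_1)\oplus\dots\oplus\Delta_S(\nu_m)$. We call the $\nu_i$
the {\em labels} of $M$. Since $S$ is local, $\cF$ is closed under direct
summands.

\section{The Whittaker functor}\label{s3}

\subsection{Torsion free modules}\label{s3.1}

Let $\psi$ be the character of $\on_-$ with $\psi(f_it^n)=1$ and
$\psi(f_it^j)=0$, for $j<n$. For a $U$-module $M$, set
\[
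\V M:=\C_\psi\otimes_{U(\on_-)}M,
\]
and write $[v]$ for the image of $v\in M$. For example, $\V\Delta_Y(\nu)=Y$. A
graded module $M$ is called {\em torsion free} if no non-zero graded submodule
of $M$ maps to zero in $\V M$.

Take a non-degenerate invariant form on $\fg$. Extending it
$\C[t]$-bilinearly and taking the coefficient of $t^n$ identifies $\og^*$ with
$\og$, and $(\og/\ob)^*=\on_-^*$ with $\on_+$. Let $\Omega\subset\on_+$ be the
open set where all the linear functions $F_i:=f_it^n$ are non-zero. It contains
$\psi$ and consists of the elements whose constant term is regular nilpotent.
For $\omega\in\Omega$,
\begin{equation}\label{regular}
\mathrm{ad}(\omega):\ob\to\on_+\text{ is onto, and its kernel is spanned by the }
dp_{ij}(\omega).
\end{equation}
Indeed, for $n=0$ this is a result of Kostant \cite{Ko1}. The general case
follows by Nakayama's lemma, as $dp_{ij}(\omega)=t^{n-j}dp_i(\omega)$.

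\begin{lemma}\label{torsionfree}
A graded module having a finite filtration with subquotients of the form
$\Delta_Y(\nu)$, for arbitrary $S$-modules $Y$, is torsion free.
\end{lemma}

\begin{proof}
The modules $\Delta_Y(\nu)$ are free over $U(\on_-)$. Hence $\V$ is exact on
such filtrations, and it is enough to treat $\Delta_Y(\nu)$. We may assume that
$Y$ is finitely generated, then that $Y=S/\fp$ for a prime $\fp$, and finally,
passing to fractions, that $Y$ is a field.

The $Y$-span of a non-zero graded submodule contains a $\ob$-eigenvector
$u\otimes1$, with $u\in Y\otimes U(\on_-)$ homogeneous. The PBW symbol $\sigma$
of $u$ is a non-zero $\ob$-semi-invariant polynomial on $\on_+$. By
\eqref{regular}, the vector fields given by $\ob$ span the tangent space at
$\psi$, and so $\sigma(\psi)\neq0$. Now $\psi$ kills every PBW monomial
containing a non-simple root vector. The other monomials of a given weight all
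have the same degree, which is the largest possible. Hence
$[u\otimes1]=\psi(u)=\sigma(\psi)\neq0$.
\end{proof}

\subsection{Cohomology of deformed Verma modules}

For $\beta\in Q$, put $m_\alpha(\beta):=n+1$ if $\beta\in\Z_{>0}\alpha$, and
$m_\alpha(\beta):=0$ otherwise. The first part of the next statement is a form
of the simplicity criterion from \cite{Wi}.

\begin{proposition}\label{cohomology}
Let $\mu\neq\nu$ be in $\Lambda$, and let $H^i:=H^i(\on_+,\Delta_S(\mu))^\nu$.
\begin{enumerate}[$($a$)$]
\item We have $H^0=0$, and each $H^i$ is annihilated by a power of $\delta$.
\item For $\alpha\in\Phi_\lambda^+$, we have
$\ell_\alpha(H^1)=m_\alpha(\mu-\nu)$ and $\ell_\alpha(H^i)=0$, for $i\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $S$ acts via $\oh$. This is a twist of the action via
$S=\End\Delta_S(\mu)$, so we may use the latter. Using the PBW basis, identify
the relevant weight space of the cochain complex of $\Delta(\zeta)$, for
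$\zeta\in\oh^*$, with
\[
C:=\big(\textstyle\bigwedge\on_+^*\otimes\mathrm{Sym}(\on_-)\big)_{\nu-\mu}.
\]
Its differential $d(\zeta)$ is affine linear in $\zeta$. The complex computing
$H^i$ arises by the flat base change $\zeta=\mu+x$. So it is enough to study
$d(\zeta)$ over $\C[\zeta]$, with $\delta=\prod_\alpha\zeta_n(h_\alpha)$.

Grade $C$ by the sum of the exterior and the polynomial degrees. Let $e_a$ and
$e'_b$ be bases of $\on_+$ and $\on_-$, and extend $\zeta$ by zero on $\on_\pm$.
Then $d(\zeta)$ is the sum of
\[
d_0(\zeta):=\sum_{a,b}\zeta([e_a,e'_b])\;e_a^*\wedge\partial/\partial e'_b,
\]
of terms of degree at most $-1$ which are linear in $\zeta$, and of terms of
degree at most $1$ which do not depend on $\zeta$. Conjugating
$\varepsilon^2d(\zeta/\varepsilon^2)$ by $\varepsilon^{-\deg}$, we get a family
of differentials $d_\varepsilon(\zeta)$, polynomial in $\varepsilon$ and
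$\zeta$, which joins $d_0$ to $d_1=d$.

The pairing $\zeta([\cdot,\cdot])$ has one block
$\big(\zeta(h_\alpha t^{i+j})\big)_{0\leq i,j\leq n}$ for each positive root.
This block has determinant $\pm\zeta_n(h_\alpha)^{n+1}$, and corank one at the
generic point of the hyperplane $\zeta_n(h_\alpha)=0$.

Let $\delta(\zeta)\neq0$. Then $d_0(\zeta)$ is a component of non-zero weight of
a polynomial de Rham complex, and so is exact. The automorphism $t\mapsto ct$
shows that $d(\zeta)$ is isomorphic to
$d_\varepsilon(c^{-n}\zeta_0,\dots,c^{-1}\zeta_{n-1},\zeta_n)$, where
$\varepsilon^2=c^{-n}$. As $c\to\infty$, this tends to the exact complex
$d_0(0,\dots,0,\zeta_n)$. Hence $d(\zeta)$ is exact, which proves (a).

Now localize at the generic point of $\zeta_n(h_\alpha)=0$. Over this discrete
valuation ring, the pairing can be diagonalized in homogeneous bases. All
diagonal entries are units, except for one, which belongs to $\alpha$ and has
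valuation $n+1$. By the K{\"u}nneth formula, the cohomology of $d_0$ is
concentrated in degree $1$ and has length $m_\alpha(\mu-\nu)$. The hyperplane is
stable under scaling, so semi-continuity in $\varepsilon$ shows that the
localized complex $d$ has no cohomology in degrees $i\geq2$ either.

For both $d_0$ and $d$, the length of $H^1$ is therefore, up to a fixed sign,
the order along the hyperplane of the determinant of the complex, see Appendix~A
in \cite{GKZ}. The determinant of $d_\varepsilon(\zeta)$ is a unit of
$\C[\varepsilon,\zeta,\delta^{-1}]$, and so does not depend on $\varepsilon$.
This proves (b).
\end{proof}

\begin{corollary}\label{generic}
Let $N\in\cF$ have labels $\mu_1,\dots,\mu_m$.
\begin{enumerate}[$($a$)$]
\item If $\nu$ is not a label of $N$, then a power of $\delta$ annihilates
$H^*(\on_+,N)^\nu$, and
$\ell_\alpha\big(H^1(\on_+,N)^\nu\big)=\sum_im_\alpha(\mu_i-\nu)$.
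\item There are morphisms $\gr N\to N$ and $N\to\gr N$ whose compositions, in
both orders, equal a power of $\delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Claim (a) follows from Proposition~\ref{cohomology} by long exact sequences. Let
$v\in N^{\mu_i}$ lift the generator of $\Delta_S(\mu_i)$, and let
$j=\hgt\mu_i$. Then $e\mapsto ev$ is a cocycle on $\on_+$ with values in
$N_{>j}$. By (a), for large $k$, the coset $\delta^kv+(N_{>j})^{\mu_i}$ contains
a vector killed by $\on_+$. This gives a morphism $\gr N\to N$ inducing
$\delta^k$ on the layers. It is injective, and its cokernel is annihilated by a
power of $\delta$. Claim (b) follows.
\end{proof}

\subsection{Triangular modules}

A {\em triangular module} with labels $\nu_1,\dots,\nu_m\in\Lambda$ is an
$R$-module structure on $S^m$ in which every $a\in R$ acts by a matrix
$(a_{ij})$ with entries in $\cD$ such that
\[
a_{ii}=\gamma_{\nu_i}(a),\qquad\text{and}\qquad
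a_{ij}=0\ \text{ if }\ i\neq j\ \text{ and }\ \hgt\nu_i\leq\hgt\nu_j .
\]
Let $\cT$ be the category of triangular modules and continuous $R$-linear maps.
By \eqref{HC}, its definition involves only $\pi$ and the roots.

For $X\in\cT$, the coordinates with labels of height at least $j$ form a
submodule $X_{\geq j}$. By the following lemma, all morphisms preserve these
submodules.

\begin{lemma}\label{homs}
A continuous $R$-linear map $\varphi:S_\nu\to S_\mu$ is zero if $\nu\neq\mu$,
and is multiplication by an element of $S$ if $\nu=\mu$.
\end{lemma}

\begin{proof}
Consider the polynomial maps $x\mapsto(\chi_{\nu+x},x_0)$ from $\oh^*$ to
$\mathrm{Spec}\,R$. Suppose that $(\chi_{\nu+x},x_0)=(\chi_{\mu+x'},x'_0)$, with
$x$ general. Since $\pi$ is {\'e}tale at $\lambda_n+x_n$, some $w\in W$ maps
$\nu+x+(n+1)\rho$ to $\mu+x'+(n+1)\rho$. As $x_0=x_0'$ is general, $w=1$, and
then $\nu=\mu$ and $x=x'$.

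Thus these maps are birational onto distinct irreducible subvarieties of the
same dimension. If $\nu\neq\mu$, some $a\in R$ has
$\gamma_\nu(a)=0\neq\gamma_\mu(a)$, whence $\varphi=0$. If $\nu=\mu$, every
polynomial $s\in S$ is a ratio of elements of $\gamma_\nu(R)$. So
$\varphi(s)=s\varphi(1)$ for polynomials and, by continuity, for all $s$.
\end{proof}

\subsection{The Struktursatz}

Let $M\in\cF$, and choose lifts $v_i\in M^{\nu_i}$ of the generators of $\gr M$.
Then $M=U(\on_-)\otimes\bigoplus_iSv_i$, so that $\V M=S^m$. The projections
$M^\nu\to S^m$ are differential operators, since the $S$-structure on $M^\nu$ is
a twist of the obvious one. It follows that $\V M$ is a triangular module with
the same labels as $M$, and that $\V$ sends morphisms to matrices over $\cD$.

\begin{theorem}\label{struktur}
The functor $\V:\cF\to\cT$ is full and faithful.
\end{theorem}

\begin{proof}
It is faithful by Lemma~\ref{torsionfree}. By Lemma~\ref{homs}, it is full on
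direct sums of the modules $\Delta_S(\nu)$. Let $\varphi:\V M\to\V N$ be any
morphism. Corollary~\ref{generic}(b) gives $k$ and $g:M\to N$ with
$\V g=\delta^k\varphi$. The image of $M$ in $N/\delta^kN$ maps to zero in
$\V(N/\delta^kN)$. The module $N/\delta^kN$ is filtered by modules
$\Delta_{S/(\delta^k)}(\mu)$, so it is torsion free. Therefore $g=\delta^kg'$
for some $g':M\to N$, and $\V g'=\varphi$.
\end{proof}

\section{Description of blocks}\label{s4}

\subsection{Extensions of triangular modules}

For an $S$-module $Y$, let $Y^\sharp:=Y\otimes_S\cD$ be the space of
differential operators $S\to Y$. It is an $S$-bimodule, with the right action
given by precomposition.

\begin{lemma}\label{rankone}
Let $\hgt\mu>\hgt\nu$. Let $R$ act on $Y^\sharp$ via $\gamma_\mu$ on the left
and via $\gamma_\nu$ on the right.
\begin{enumerate}[$($a$)$]
\item For $Y=S[\delta^{-1}]$, every derivation $R\to Y^\sharp$ is inner.
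\item For $Y=S[\delta^{-1}]/S$, the module
$E:=\{\theta\in Y^\sharp:a\theta=\theta a\text{ for all }a\in R\}$ satisfies
$\ell_\alpha(E)\leq m_\alpha(\mu-\nu)$, for all $\alpha\in\Phi_\lambda^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Derivations modulo inner ones form an $S[\delta^{-1}]$-$S$-bimodule. Since
$R$ is finitely generated, the commutator with any $s\in S$ is locally nilpotent
on this bimodule. Since $R$ is commutative, a derivation $c$ satisfies
$[a,c(b)]=[b,c(a)]$. So the left action of $\gamma_\mu(a)$ on the bimodule
equals the right action of $\gamma_\nu(a)$. Hence the left action of
$\gamma_\mu(a)-\gamma_\nu(a)$ is locally nilpotent. For $a=z_{in}$, these
elements are the coordinates of $d\pi_{\lambda_n+x_n}(\mu-\nu)$. They generate
the unit ideal of $S[\delta^{-1}]$, by \eqref{kernel}. So the bimodule is zero.

(b) The left and right actions of $S$ agree on the layers of the order
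filtration of $E$, so we may compute with the left one. By Taylor's formula, the
elements of $E$ of order less than $k$ form the module $\Hom_S(T_k,Y)$, where
\[
T_k:=S[\xi]\big/\big((\xi)^k,\ \gamma_\mu(a)(x)-\gamma_\nu(a)(x+\xi),\ a\in R\big)
\]
and $\xi$ is a second variable in $\oh^*$. It is enough to bound the length of
the localization $T$ of $T_k$ at $(u_\alpha)$. Assume that $T\neq0$; then $T$ is
a local ring. The elements
\[
A:=(\mu+x+(n+1)\rho)(t),\qquad B:=(\nu+x+\xi+(n+1)\rho)(t)
\]
of $\fh^*\otimes T[t]/(t^{n+1})$ satisfy $\pi(A)=\pi(B)$, and $\xi_0=0$ in $T$.
They differ by a nilpotent element, and their common value in the residue field
has stabilizer $\{1,s_\alpha\}$. By {\'e}taleness, they have the same image in
$\fh^*/\{1,s_\alpha\}$. This means that $A-B$ is a multiple of $\alpha$ and that
\[
gg'=0,\qquad\text{where}\quad g:=(A-B)(h_\alpha),\quad g':=(A+B)(h_\alpha).
\]
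The coefficient of $t^n$ in $A-B$ is $\mu-\nu$, so $\mu-\nu\in\Z_{>0}\alpha$.

Write $g=\sum_jg_jt^j$ and $g'=\tau+t\kappa$, with $g_j,\tau\in T$. Then $g_n$
is a non-zero constant, and the maximal ideal of $T$ is generated by
$u_\alpha,g_0,\dots,g_{n-1}$. The element $\kappa$ is a unit, as its residue is
$2x_{n-1}(h_\alpha)$ plus a constant. From $gg'=0$ we get
\[
t^jg=(-\tau\kappa^{-1})^jg,\qquad\text{for all }j\geq0.
\]
For $j=1$, this shows that $g_0,\dots,g_{n-1}\in(\tau)$, and so also
$2u_\alpha=\tau+g_0\in(\tau)$. For $j=n+1$, it shows that $\tau^{n+1}g=0$, and
so $\tau^{n+1}=0$. Hence $T$ has length at most $n+1$.
\end{proof}

\subsection{The image of the Whittaker functor}

\begin{theorem}\label{image}
The functor $\V:\cF\to\cT$ is an equivalence.
\end{theorem}

\begin{proof}
We show, by induction on the number of layers, that each $X\in\cT$ is isomorphic
to some $\V M$ by means of a unitriangular matrix over $\cD$. Let $j$ be the
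smallest height of a label of $X$. By induction, we may assume that
$X_{>j}=\V N$, with $N\in\cF$. Set $K:=N[\delta^{-1}]/N$.

Applying $\sharp$ to each weight space, we obtain $U$-$S$-bimodules $N^\sharp$
and $K^\sharp$. This operation is exact and sends $\Delta_Y(\mu)$ to
$\Delta_{Y^\sharp}(\mu)$, and $\V(N^\sharp)$ is the space of differential
operators $S\to\V N$. Fix a summand $S_\nu$ of $X/X_{>j}$, and put
\[
H(N):=(K^\nu)^{\on_+},\qquad
E(N):=\{\theta\in\V(K^\sharp):a\theta=\theta\gamma_\nu(a)\text{ for all }a\in R\}.
\]
Viewing $v\in H(N)$ as the operator $s\mapsto sv$, we get an $S$-linear map
$H(N)\to E(N)$, $v\mapsto[v]$, where $S$ acts on $E(N)$ on the right. It is
injective by Lemma~\ref{torsionfree}, because $Uv\subset U(\on_-)Sv$. We first
prove that it is bijective.

{\bf Step~1: codimension one.} Let $\mu_i$ be the labels of $N$. By
Corollary~\ref{generic}(a), we have $H(N)\cong H^1(\on_+,N)^\nu$, and
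$\ell_\alpha(H(N))=\sum_im_\alpha(\mu_i-\nu)$. The functor $E$ is left exact on
Verma flags, so Lemma~\ref{rankone}(b) bounds $\ell_\alpha(E(N))$ by the same
number. Hence $E(N)/H(N)$ vanishes at each prime $(u_\alpha)$.

{\bf Step~2: higher codimension.} Let $\theta\in E(N)$. By Step~1 and prime
avoidance, $\theta p=[v]$ for some $v\in H(N)$ and some non-zero $p\in S$
coprime to $\delta$. Put $Y:=S[\delta^{-1}]/S$. The order filtration shows that
the right action of $p$ is injective on $Y^\sharp$, and hence on $K^\sharp$ and
$\V(K^\sharp)$. So $K^\sharp/K^\sharp p$ is filtered by the modules
$\Delta_{Y^\sharp/Y^\sharp p}(\mu_i)$, and is torsion free.

In $K^\sharp$ we have
\begin{equation}\label{eigen}
\on_+v=0,\qquad hv=v\big(\nu(h)+x(h)\big)\quad\text{for }h\in\oh.
\end{equation}
Hence $Uv\subset U(\on_-)vS$ maps to zero in $\V(K^\sharp/K^\sharp p)$, and
therefore $v=v'p$ for some $v'\in K^\sharp$. By injectivity of $p$, we have
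$[v']=\theta$, and $v'$ satisfies \eqref{eigen}. The second equation there says
that $v'$ has order zero. Thus $v'\in H(N)$, as required.

{\bf Step~3: construction of $M$.} The off-diagonal part of the column of $X$
belonging to $S_\nu$ is a derivation $c:R\to\V(N^\sharp)$. By
Lemma~\ref{rankone}(a), applied layer by layer,
$c(a)=a\theta-\theta\gamma_\nu(a)$ for some
$\theta\in\V(N^\sharp)[\delta^{-1}]$. The image of $\theta$ in $\V(K^\sharp)$
lies in $E(N)$, so it equals $[v]$ for some $v\in H(N)$. Doing this for all
summands of $X/X_{>j}$, we obtain a homomorphism $\bigoplus\Delta_S(\nu)\to K$.
Let $M\in\cF$ be the pull-back along it of
\[
0\to N\to N[\delta^{-1}]\to K\to0 .
\]
If $\dot v\in N[\delta^{-1}]^\nu$ lifts $v$, the corresponding column of $\V M$
is given by the derivation $a\mapsto a[\dot v]-[\dot v]\gamma_\nu(a)$. Since
$\theta-[\dot v]\in\V(N^\sharp)$, the modules $X$ and $\V M$ are conjugate by a
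unitriangular matrix over $\cD$. With Theorem~\ref{struktur}, this completes the
proof.
\end{proof}

\subsection{Blocks as module categories}\label{s4.3}

Let $X\in\cT$, and let $I\subset R$ be the intersection of the maximal ideals
$\gamma_{\nu_i}^{-1}(\fm_S)$ for its labels. In a product of matrices of
generators of $R$, each term contains a bounded number of off-diagonal factors.
Hence the entries of all elements of $R$ have bounded order, and those of
elements of $I^k$ have coefficients in $\fm_S^{k-c}$, for a constant $c$. So the
action extends to the $I$-adic completion of $R$, still by triangular matrices
over $\cD$.

The idempotents of this completion decompose $\cF\cong\cT$ according to the
cosets of $\Z\Phi_\lambda$ in $\Lambda$. The summand $\cT(\Xi)$, of modules with
labels in $\Xi$, is $\widehat R$-linear. Its definition is unchanged if $R$ is
replaced by $\widehat R$.

A superscript $k$ will denote the full subcategory of objects whose weights, or
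labels, have height at most $k$. A morphism $X\to B$ in $\cT$ or $\cF$ is a
{\em strict surjection} if all maps $X_{\geq j}\to B_{\geq j}$ are onto. Let
$\cP^k(\Xi)$ consist of those $B\in\cT^k(\Xi)$ for which every strict surjection
onto $B$ in $\cT^k(\Xi)$ splits. Let $\mathrm{mod}\text{-}\cP^k(\Xi)$ be the
category of contravariant functors from $\cP^k(\Xi)$ to finite dimensional
vector spaces which are quotients of representable functors.

\begin{theorem}\label{blocks}
For each $k$, there is an $\widehat R$-linear equivalence
\[
\tO^k(\Xi)\cong\mathrm{mod}\text{-}\cP^k(\Xi).
\]
It identifies $\cO^k(\Xi)$ with the functors annihilated by $x_0$. The inclusion
of $\tO^k(\Xi)$ into $\tO^{k+1}(\Xi)$ corresponds to composition with
$B\mapsto B/B_{>k}$, and $\tO(\Xi)$ is the union of these subcategories.
\end{theorem}

\begin{proof}
For $\nu\in\Lambda$, let $T$ be the quotient of $U(\on_+)$ by its components of
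degree $\beta$ with $\hgt(\nu+\beta)>k$. It is a finite dimensional
$\ob$-module, with $\oh$ acting by the adjoint action. Let $\ob$ act on $S$ as
in the definition of $\Delta_S(\nu)$. Then
\[
P(\nu):=U\otimes_{U(\ob)}(T\otimes S)
\]
belongs to $\cF^k$ and represents the exact functor $M\mapsto M^\nu$ on $\cK^k$.
Each object of $\cF^k$ receives a strict surjection from a finite direct sum of
modules $P(\nu)$. The functor $\V$ preserves and reflects strict surjections, as
they are detected on the layers. By Theorem~\ref{image}, it therefore identifies
$\cP^k(\Xi)$ with the category of those summands of such direct sums which have
labels in $\Xi$.

The morphisms between the $P(\nu)$ are generated by elements of $U$ and of $S$.
Hence $M\mapsto\Hom(-,M)$ and $G\mapsto\bigoplus_\nu G(P(\nu))$ are mutually
inverse equivalences between objects of $\cK^k$ with finite dimensional weight
spaces and functors with finite dimensional values. Finitely generated modules,
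that is, those in $\tO$, correspond to quotients of representable functors. A
module in $\tO(\Xi)$ receives no non-zero morphism from $\Delta_S(\nu)$ with
$\nu\notin\Xi$, so the decompositions on the two sides match. The remaining
claims are clear from the construction.
\end{proof}

The objects of $\cP^k(\Xi)$ can be built recursively, without reference to
$\og$, much as in \cite{Fi}. For $\nu\in\Xi$, start from
$B^{\hgt\nu}(\nu):=S_\nu$. Given $B=B^{j-1}(\nu)$ and $\mu\in\Xi$ of height $j$,
consider the derivations from $R$ to differential operators $B\to S_\mu$, modulo
inner ones. This $S$-module classifies triangular extensions of $B$ by $S_\mu$.
Its direct sum over all $\mu$ is finitely generated, since every such extension
is a push-out of one fixed strict surjection from an object of $\cP^j(\Xi)$ onto
$B$. A choice of generators defines an extension $B^j(\nu)$ of $B$. By
construction, every morphism $B^{j-1}(\nu)\to X/X_{\geq j}$ lifts to
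$B^j(\nu)\to X/X_{>j}$. As strict surjections split on each layer, induction on
$j$ shows that $\cP^k(\Xi)$ consists of the summands of finite direct sums of
the $B^k(\nu)$.

\subsection{The case $n=1$}

For the original Takiff algebras, differential operators can be removed from the
answer.

\begin{proposition}\label{none}
Let $n=1$. Then $\cT(\Xi)$ is equivalent to the full subcategory of finitely
generated $\widehat R$-modules $X$ which have a finite filtration by submodules
$X_{\geq j}$ such that
\begin{enumerate}[$($a$)$]
\item $X_{\geq j}/X_{>j}$ is a direct sum of modules $S_\nu$, with $\nu\in\Xi$
of height $j$;
\item the induced filtration of $X[\delta^{-1}]$ splits.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_{\lambda_n}$ act on $S$ through the variable $x_1$. Its invariants form a
subring $S_0$ of $\widehat R$, on which each $\gamma_\nu$ is the inclusion. Thus
$S_\nu$ is finite over $\widehat R$, and $\widehat R$-linear maps between such
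modules are continuous. So the proof of Theorem~\ref{struktur} applies to all
$\widehat R$-linear maps. Triangular modules satisfy (b) by Theorem~\ref{image}
and Corollary~\ref{generic}(b).

Conversely, let $X$ satisfy (a) and (b). We use induction and the notation of
the proof of Theorem~\ref{image}. By (b), $X$ is the pull-back of
$\V N[\delta^{-1}]\to\V K$ along a sum of maps
$\theta\in E'(N):=\Hom_{\widehat R}(S_\nu,\V K)$. It is enough to show that
$E'(N)=H(N)$.

Consider a geometric point $(x,x')$ of $S_\mu\otimes_{\widehat R}S_\nu$ with $x$
generic on $u_\alpha=0$. Then $x'_0=x_0$ and $x_1'=wx_1$, for some
$w\in W_{\lambda_n}$. By \eqref{kernel} and \eqref{HC}, the vector
$w^{-1}(\nu_0+2\rho+x_0)-(\mu_0+2\rho+x_0)$ is proportional to $\alpha$. As
$x_0$ is generic, $w\in\{1,s_\alpha\}$, and so $x'=x$. Hence $x'-x$ is nilpotent
in the localization of $(S_\mu\otimes_{\widehat R}S_\nu)/(\delta^k)$ at
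$(u_\alpha)$. Since $S[\delta^{-1}]/S$ embeds into the sum of its localizations
at these primes, all elements of $E'(\Delta_S(\mu))$ are differential operators.

Consequently, Step~1 applies to $E'(N)$ and gives $\theta p=[v]$. Replacing $p$
by its norm, we may assume that $p\in S_0$. Then $p$ acts on $K$ as an injective
endomorphism, and $K/pK$ is torsion free by Lemma~\ref{torsionfree}. As in
Step~2, we get $v=pv'$ with $v'\in H(N)$, and $\theta=[v']$.
\end{proof}

As an illustration, we find the relations for the quivers in Corollaries~21
and~23 in \cite{MS}.

\begin{corollary}\label{sltwo}
Let $\fg=\mathfrak{sl}_2$, $n=1$, $\lambda_1=0$ and
$z:=\lambda_0(h_\alpha)+2\notin\Z$. Put
\[
g_j:=(z+2j+y)^2p-q^2\in\C[[p,q,y]].
\]
Then $\tO(\Xi)$ is equivalent to the category of sequences $(M_j)_{j\in\Z}$ of
finite dimensional $\C[[p,q,y]]$-modules with homomorphisms $a_j:M_j\to M_{j+1}$
and $b_j:M_{j+1}\to M_j$ such that $a_jb_j=g_j$ and $b_ja_j=g_j$, where $M_j=0$
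for $j\gg0$ and $b_j$ is onto for $j\ll0$. The block $\cO(\Xi)$ is obtained by
setting $y=0$.
\end{corollary}

\begin{proof}
By \eqref{HC}, we have $\widehat R=\C[[p,q,y]]$, with $\delta=-p$ and
$S_{\lambda+j\alpha}\cong\widehat R/(g_j)$. For $i\neq j$, the element $g_i-g_j$
is $p$ times a unit. Hence $B_j:=\widehat R/(g_jg_{j+1}\cdots g_k)$ satisfies
the conditions of Proposition~\ref{none}, with $\hgt\alpha=1$. It represents
$X\mapsto X_{\geq j}$ on $\cT^k(\Xi)$, so the $B_j$ additively generate
$\cP^k(\Xi)$. Morphisms between them are generated over $\widehat R$ by the
projections $B_j\to B_{j+1}$ and the maps $g_j:B_{j+1}\to B_j$, subject to the
stated relations and $B_{k+1}=0$. Now apply Theorem~\ref{blocks}.
\end{proof}

\subsection{Equivalences between blocks}

We first recover the reduction which was proved for $\cO$ in \cite{Ch,CT} by
means of twisting functors and parabolic induction.

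\begin{corollary}\label{levi}
Let $\mathfrak{l}\supset\fh$ be the Levi subalgebra with positive roots
$\Phi_\lambda^+$. For $\cX\in\{\cO,\tO\}$, the block $\cX(\Xi)$ is equivalent to
the block for $\overline{\mathfrak{l}}$ of the weight
$\lambda+(n+1)(\rho-\rho_{\mathfrak{l}})$.
\end{corollary}

\begin{proof}
The map $\fh^*/W_{\lambda_n}\to\fh^*/W$ is {\'e}tale at $\lambda_n$, and so is
the induced map on $n$-jets based at this point. By \eqref{HC}, this identifies
the two rings $\widehat R$, compatibly with all $\gamma_\nu$. Using the
restriction of $\hgt$ for $\mathfrak{l}$, we get the same category $\cT(\Xi)$ in
both cases. The claim follows from Theorem~\ref{blocks}.
\end{proof}

Next, let $v:\fh^*\to\fh^*$ be a $W$-equivariant polynomial map, and let
$k\geq1$. Consider the following vector field on $\oh^*$:
\[
D:\ x(t)\mapsto\big(t\tfrac{d}{dt}-n\big)\big(t^kv(x(t))\big)\pmod{t^{n+1}}.
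\]
Its coefficient at $t^j$ depends only on the lower coefficients of $x(t)$, and
vanishes for $j=0$ and $j=n$. So $\Theta:=\exp D$ is a polynomial automorphism
of $\oh^*$ which fixes $x_0$ and $x_n$ and commutes with translations by
$\fh^*$.

\begin{corollary}\label{nonlinear}
The blocks of $\lambda$ and of $\Theta(\lambda)$ are equivalent, both in $\cO$
and in $\tO$.
\end{corollary}

\begin{proof}
The polynomial $dp_i(v)$ and the $1$-form $dp_i\circ dv$ are $W$-invariant. By
\cite{Sol}, the latter equals $\sum_jg_{ij}dp_j$, with invariant polynomials
$g_{ij}$. Hence
\[
D\big(p_i(x(t))\big)=(k-n)t^k\,dp_i(v)(x(t))
+t^{k+1}\sum_jg_{ij}(x(t))\tfrac{d}{dt}p_j(x(t)).
\]
So $D$ preserves the algebra generated by the coefficients of the $p_i(x(t))$,
and $\Theta$ induces an automorphism of $R$ fixing $x_0$. Together with the
automorphism $x\mapsto\Theta(\lambda+x)-\Theta(\lambda)$ of $S$, it intertwines
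$\gamma_{\lambda+\beta}$ and $\gamma_{\Theta(\lambda)+\beta}$, for all
$\beta\in Q$. The claim follows from Theorem~\ref{blocks}.
\end{proof}

For example, take $\fg=\mathfrak{gl}_m$, $n=4$, $k=1$ and $v(x)=x^2$. Then, for
each diagonal matrix $a$, the weights $at$ and $at-a^2t^3$ have equivalent
blocks.

\section{Centers of blocks}\label{s5}

We call $\lambda$ {\em reduced} if $\lambda_n=0$ and $\lambda$ vanishes on the
center of $\og$. By Corollary~\ref{levi} and tensoring with a character, every
block is equivalent to the block of a reduced weight for a Levi subalgebra. In
this section $\lambda$ is reduced, so that $\Xi=\Lambda$.

\subsection{Localization}

The elements $F_i=f_it^n$ commute and are locally ad-nilpotent. Hence they
generate an Ore set, both in $U$ and in $U(\on_-)$. We denote the localization
by $M\mapsto M_F$, and set $I:=\Delta(\lambda)_F$. Let $\mathcal{A}$ be the
category of graded $U_F$-modules having a finite filtration with all
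subquotients isomorphic to $I$.

\begin{lemma}\label{localization}
\hspace{1mm}
\begin{enumerate}[$($a$)$]
\item For $\mu\leq\nu$ in $\Xi$, there is a unique submodule of $\Delta(\nu)$
isomorphic to $\Delta(\mu)$. Every non-zero submodule of $\Delta(\nu)$ contains
one of these.
\item The $U_F$-module $I$ is simple, and $\V$ is exact and faithful on
$\mathcal{A}$.
\item For $M\in\tO(\Xi)$, we have $M_F\in\mathcal{A}$ and $\V M=\V M_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $\nu_n=0$, each monomial in the $F_i$ sends $v_\nu$ to a $\ob$-eigenvector.
It generates a Verma submodule, since $U(\on_-)$ is a domain. By
Lemma~\ref{torsionfree}, the eigenvectors of a given weight embed into
$\V\Delta(\nu)=\C$. This proves (a).

The inclusions in (a) become isomorphisms after localization. So $I$ is simple,
and $\Delta(\nu)_F\cong I$ for all $\nu\in\Xi$. Hence $M_F\in\mathcal{A}$. We
have $\V M=\V M_F$ because $\psi(F_i)\neq0$. Finally, $I$ is flat over
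$U(\on_-)$ and $\V I=\C$, so $\V$ is exact and faithful on $\mathcal{A}$.
\end{proof}

\begin{lemma}\label{split}
An extension $0\to I\to E\to I\to0$ in $\mathcal{A}$ with $\fm E=0$ splits.
\end{lemma}

\begin{proof}
Let $v\in E^\lambda$ lift $v_\lambda$. Then $c(b):=(b-\lambda(b))v$ is a cocycle
on $\ob$ with values in $I\otimes\C_{-\lambda}$. It vanishes on $\fh$, since
$x_0$ annihilates $E$. It is enough to change $v$ so that $c=0$.

Filter $U$ by giving $\fg t^j$ degree $n-j$. Commutators lower the degree by
$n$, so $\gr U=\C[\og^*]$. The $F_i$ have degree zero. Thus $I$ gets an
exhaustive filtration $I_0\subset I_1\subset\cdots$ with $\gr I=\C[\Omega]$; we
put $I_d=0$ for $d<0$. For $b\in\mathfrak{b}t^j$, the operator $b-\lambda(b)$
maps $I_d$ to $I_{d-j}$ and induces on $\C[\Omega]$ the vector field given by
$b$. Here we use $\lambda_n=0$. Choose $d$ with
$c(\mathfrak{b}t^j)\subset I_{d-j}$ for all $j$, and let
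$\sigma:\ob\to\C[\Omega]$ be the resulting leading term of $c$. It is a cocycle.

Let $z\in Z$ be the symmetrization of $p_{ij}$, which is homogeneous of degree
$j$. Let $b_a$ be a homogeneous basis of $\ob$. As $z-\chi_\lambda(z)$ kills
$v_\lambda$, the PBW Theorem gives
\[
z-\chi_\lambda(z)=\sum_ag_a\big(b_a-\lambda(b_a)\big),\qquad
g_a\in U,\quad \deg g_a\leq j-\deg b_a .
\]
On $\Omega$, the symbols of the $g_a$ are the coordinates of $dp_{ij}$ in the
basis $b_a$. Since $\fm v=0$, we have $\sum_ag_ac(b_a)=0$. The component of
degree $j+d-n$ of this equation says that $\sigma(dp_{ij}(\omega))$ vanishes at
$\omega$, for each $\omega\in\Omega$.

By \eqref{regular}, $\sigma$ therefore comes from a $1$-form on $\Omega$, which
is closed as $\sigma$ is a cocycle. The variety $\Omega$ is the product of a
torus and an affine space, so this form is $d\varphi+\sum_ic_i\,dF_i/F_i$, with
$c_i\in\C$. The condition $\sigma(\fh)=0$ forces $c_i=0$ and $\fh\varphi=0$. We
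may take $\varphi$ homogeneous of degree $d$. Subtracting from $v$ a lift of
$\varphi$ to $I_d\cap I^\lambda$ lowers $d$ by one. After finitely many steps
$d<0$, and then $c=0$.
\end{proof}

\subsection{The Endomorphismensatz}

Let $Z_{\cO}$ be the ring of formal power series in the elements
$z_{ij}-\chi_\lambda(z_{ij})$, where those with $j=n$ and $\deg p_i=1$ are
omitted. Let $Z_{\tO}:=Z_{\cO}[[x_0]]$. The omitted elements lie in the center
of $\fg$ and act in the same way as linear functions of $x_0$. Hence
$\widehat R$ acts on $\cX(\Xi)$ through $Z_\cX$. Put $S_{\tO}:=S$ and
$S_{\cO}:=S/(x_0)$. Each $\gamma_\nu$ induces a homomorphism $Z_\cX\to S_\cX$,
denoted by the same symbol.

\begin{theorem}\label{endo}
For reduced $\lambda$ and $\cX\in\{\cO,\tO\}$, the functor $\V$ is exact on
$\cX(\Xi)$, and the natural maps
\[
Z_\cX\longrightarrow\End(\mathrm{Id}_{\cX(\Xi)})\longrightarrow
\End(\V|_{\cX(\Xi)})
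\]
are isomorphisms. Consequently, for arbitrary $\lambda$, the centers of
$\cO(\Xi)$ and $\tO(\Xi)$ are formal power series rings in $nr+\rk\Phi_\lambda$
and $(n+1)r+\rk\Phi_\lambda$ variables, respectively.
\end{theorem}

\begin{proof}
Exactness follows from Lemma~\ref{localization}. Each object of $\cX(\Xi)$ is a
quotient of an object induced from a finite dimensional $\ob$-module. The latter
is torsion free by Lemma~\ref{torsionfree}, so the second map is injective. It
remains to show that the composition is bijective.

Let $a$ be in its kernel. Considering $\Delta_Y(\nu)$ for finite dimensional
quotients $Y$ of $S_\cX$, we get $\gamma_{\lambda+\beta}(a)=0$ for all
$\beta\in Q$. The series $\gamma_{\lambda+\beta}(a)$ is defined for all
$\beta\in\C\Phi$, and its coefficients are polynomial in $\beta$. So it vanishes
as a power series in $x$ and $\beta$. By \eqref{HC}, the images of the variables
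of $Z_\cX$ are functions of $x$ and $\beta$ with generically independent
differentials. By the chain rule, the kernel of this substitution is stable
under all partial derivatives, and so is zero. Thus $a=0$.

We claim that, for $E\in\mathcal{A}$, every $R$-submodule $X$ of $\V E$ comes
from a submodule of $E$. By induction on $\dim X$, we may assume that
$\dim X=1$. Choose $I\subset E$ and suppose that $X\neq\V I$. By induction on
the length of $E$, there is $E'$ of length two with $I\subset E'\subset E$ and
$\V E'=\V I\oplus X$. Then $\fm E'=0$ by faithfulness, so $E'\cong I\oplus I$ by
Lemma~\ref{split}. This gives the claim.

Submodules of $M_F$ are localizations of submodules of $M$. Hence an
endomorphism of $\V$ preserves all $R$-submodules of $\V M$, for every
$M\in\cX(\Xi)$. Applying this to direct sums of copies of $M$, we see that it
acts on each $\V M$ as an element of $Z_\cX$. The annihilators of the $\V M$
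form a directed family of ideals of finite codimension with zero intersection.
By Chevalley's lemma, they define the topology of the complete local ring
$Z_\cX$. So our endomorphism comes from $Z_\cX$.
\end{proof}

\section{Classification of blocks}\label{s6}

In this section $n=1$. Let $\fh_\lambda$ be the span of the coroots of
$\Phi_\lambda$, and set
\[
[\lambda]:=(\lambda_0+2\rho)|_{\fh_\lambda}+\Z\Phi_\lambda\
\in\ \fh_\lambda^*/\Z\Phi_\lambda .
\]
Let $\fg'$ be a second reductive Lie algebra, with a weight $\lambda'$. All data
attached to it are marked by a prime.

\begin{theorem}\label{classification}
The following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item The blocks $\cO(\Xi)$ and $\cO(\Xi')$ are equivalent.
\item The blocks $\tO(\Xi)$ and $\tO(\Xi')$ are equivalent.
\item We have $r=r'$, and there is an isomorphism of root systems
$\Phi_\lambda\to\Phi'_{\lambda'}$ which maps positive roots to positive roots
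and $[\lambda]$ to $[\lambda']$.
\end{enumerate}
\end{theorem}

The passage to reduced weights by Corollary~\ref{levi} preserves the data in
(c). So we assume that $\lambda$ and $\lambda'$ are reduced. Then (c) yields an
isomorphism $\fg\cong\fg'$ which respects the triangular decompositions and maps
$\Xi$ to $\Xi'$. This gives (a) and (b).

For the converse, fix $\cX\in\{\cO,\tO\}$ and an equivalence
$\cX(\Xi)\cong\cX(\Xi')$. It induces a bijection $\sigma:\Xi\to\Xi'$ on simple
objects and, by Theorem~\ref{endo}, an identification $Z_\cX=Z'_\cX$. Let
$\fp_\nu$ be the kernel of $\gamma_\nu:Z_\cX\to S_\cX$. We will recover $\nu$
from the way in which the zero sets of these ideals touch each other.

\subsection{Recovering the order}

\begin{lemma}\label{order}
The map $\sigma$ is an isomorphism of partially ordered sets, and
$\fp_\nu=\fp'_{\sigma(\nu)}$ for all $\nu\in\Xi$.
\end{lemma}

\begin{proof}
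We first show that the condition $\V M=0$ is categorical. Let $J\subset U$ be
the ideal generated by $\fg t$. It annihilates all simple objects of the block.
In category $\cO$ for $\fg$, the lengths of Verma modules and of indecomposable
projectives are bounded, and hence so are all Loewy lengths. As $x_0$ is
nilpotent on $M$, there is therefore $c$ with
\[
\rad^{ck}M\subset J^kM\subset\rad^kM,\qquad\text{for all }k.
\]
So the order of growth of $g_M(k):=\mathrm{length}(M/J^kM)$ is categorical. Note
that $g_M$ is subadditive in short exact sequences and does not increase under
quotients.

Put $d:=|\Phi^+|$. The module $\Delta(\nu)$ is graded by the degree in $t$, and
$J^k\Delta(\nu)$ is its part of degree at least $k$. The character of the part
of degree $i$ is a sum of $\dim\mathrm{Sym}^i(\fn_-)$ characters of Verma
modules for $\fg$. Hence $g_{\Delta(\nu)}(k)$ grows like $k^d$. For
$\Delta(\nu)/\Delta(\mu)$, the algebra $\mathrm{Sym}(\fn_-)$ is replaced by its
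quotient by a monomial, and the growth is $O(k^{d-1})$. By
Lemma~\ref{localization}, proper quotients of Verma modules thus have growth
$O(k^{d-1})$ and are annihilated by $\V$. Using filtrations by quotients of
Verma modules, we conclude that $d$ is the largest order of growth in the block,
and that $\V M=0$ if and only if all subquotients of $M$ have growth
$O(k^{d-1})$.

Since $\V$ is exact, it follows that torsion freeness is categorical. Now
$\mu\leq\nu$ if and only if $L(\mu)$ is a subquotient of each torsion free $M$
having $L(\nu)$ as a subquotient. Indeed, the ``if'' part follows by taking
$M=\Delta(\nu)$. Conversely, $U(\ob)M^\nu$ contains a $\ob$-eigenvector of some
weight $\nu'\geq\nu$. As $M$ is torsion free, it generates a copy of
$\Delta(\nu')$, which contains $\Delta(\mu)$. This proves the first claim.

Consider the modules with simple top $L(\nu)$ all of whose simple subquotients
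have highest weights at most $\nu$. They are quotients of modules
$\Delta_Y(\nu)$, with $Y$ an $S_\cX$-module, and include $\Delta_Y(\nu)$ for
every non-zero finite dimensional quotient $Y$ of $S_\cX$. So their common
annihilator in $Z_\cX$ is $\fp_\nu$. This proves the second claim.
\end{proof}

The ordered sets $\Xi$ and $\Xi'$ are products of copies of $\Z$. Therefore
there is a bijection $\alpha\mapsto\alpha'$ between simple roots such that
\begin{equation}\label{affine}
\sigma(\nu+\alpha)=\sigma(\nu)+\alpha',\qquad\text{for all }\nu\in\Xi.
\end{equation}
Indeed, $\sigma$ preserves covering relations, and it preserves parallelism of
them, because the interval from $\nu$ to $\nu+\alpha_i+\alpha_j$ has three
elements if $i=j$ and four otherwise.

\subsection{Tangency}

We now write $x$ for $x_1$ and $y$ for $x_0$, with $y=0$ if $\cX=\cO$. For
$\nu\in\Xi$, put $\eta_\nu:=\nu_0+2\rho\in\C\Phi$. By \eqref{HC},
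\[
\gamma_\nu(z_{i0})=p_i(x),\qquad\gamma_\nu(z_{i1})=(dp_i)_x(\eta_\nu+y).
\]
Thus the image of $\gamma_\nu$ contains the invariants of $W$ acting on $x$, and
$S_\cX$ is finite over $Z_\cX/\fp_\nu$. Comparing dimensions, we get $r=r'$.
Moreover, the image of a geometric point $(x,y)$ of $S_\cX$ under $\gamma_\nu$
coincides with the image of a second point under $\gamma_\mu$ exactly when the
latter is $(wx,y)$, for some $w\in W$ with
\begin{equation}\label{points}
w^{-1}(\eta_\mu+y)-(\eta_\nu+y)\in\ker d\pi_x .
\end{equation}

Fix a simple root $\alpha$ and $\nu\in\Xi$. Put
\[
u:=x(h_\alpha),\qquad\bar x:=x-\tfrac12u\alpha,\qquad z:=(\eta_\nu+y)(h_\alpha).
\]
Each $p_i(x)$ is a polynomial in $\bar x$ and $u^2$. Hence, for $a\in Z_\cX$,
the element $\gamma_{\nu+k\alpha}(a)$ is a power series in $\bar x$, $y$, $u^2$
and $(z+2k)u$, with coefficients independent of $k\in\Z$. In particular,
\begin{equation}\label{taylor}
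\gamma_{\nu+k\alpha}(a)\equiv
a_0+a_1(z+2k)u+\big(a_2+a_3(z+2k)^2\big)u^2\pmod{u^3},
\end{equation}
where the $a_i\in\C[[\bar x,y]]$ do not depend on $k$. So the prime ideal
$\fq:=\{a:a_0=0\}$ contains all $\fp_{\nu+k\alpha}$. Let $\Bbbk$ be its residue
field.

We call $\nu$ {\em general} (for $\alpha$) if $\eta_\nu(h_\alpha)\neq0$ and
$w\eta_\nu-\eta_\nu\notin\C\alpha$ for all $w\notin\{1,s_\alpha\}$. This is a
non-empty Zariski open condition on $\eta_\nu\in\C\Phi$.

\begin{lemma}\label{branches}
Assume that $\nu$ is general.
\begin{enumerate}[$($a$)$]
\item The localization of $S_\cX$ at $(u)$ is the normalization of
$(Z_\cX/\fp_\nu)_\fq$, and its residue field is $\Bbbk$.
\item The ideal $\fq$ is the only prime of coheight $\dim S_\cX-1$ which
contains $\fp_{\nu+k\alpha}$ for all $k\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{kernel} and \eqref{points}, first with $\mu=\nu$. At the generic
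point of $S_\cX$, we get $w\eta_\nu=\eta_\nu$, and so $w=1$. Hence $S_\cX$ is
birational over $Z_\cX/\fp_\nu$. At the generic point of $u=0$, we get
$w\in\{1,s_\alpha\}$, and so $wx=x$. Hence there is only one geometric point
over $\fq$. This proves (a).

A prime as in (b) lies, via $\gamma_\nu$, under a prime of height one in
$S_\cX$. Let $(x,y)$ be the corresponding point. Some $w\in W$ satisfies
\eqref{points} with $\mu=\nu+k\alpha$ for two values of $k$. Then
$\beta:=w^{-1}\alpha$ lies in $\ker d\pi_x$. So $x$ is singular, and the prime
of $S_\cX$ must be $(x(h_\beta))$. Now \eqref{points} gives
$\eta_\nu-w\eta_\nu\in\C\alpha$. Therefore $\beta=\pm\alpha$, which proves (b).
\end{proof}

\subsection{End of the proof of Theorem~\ref{classification}}

Choose $\nu$ such that $\nu$ is general for $\alpha$ and $\sigma(\nu)$ is
general for $\alpha'$. By \eqref{affine}, such weights are Zariski dense in
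$\lambda+\C\Phi$. Lemmas~\ref{order} and~\ref{branches}(b) show that $\fq=\fq'$.

For all but finitely many $k$, the weights $\nu+k\alpha$ and
$\sigma(\nu)+k\alpha'$ are general as well. For these $k$, the normalization of
$(Z_\cX/\fp_{\nu+k\alpha})_\fq$ is a discrete valuation ring with residue field
$\Bbbk$. Lemma~\ref{branches}(a) describes it in two ways, in terms of $\fg$ and
in terms of $\fg'$.

Let $a:=\delta'$, and let $b\in Z'$ be the element with
$\gamma'_\mu(b)=d\delta'_{x'}(\eta_\mu+y')$ for all $\mu\in\Xi'$. Here $\delta'$
is viewed as a polynomial in $x'$; its leading term in $u'$ is $c\,u'^2$, with
$c\neq0$. Then $\gamma'_{\sigma(\nu)+k\alpha'}(b)$ has leading term
$2c(z'+2k)u'$. So, in the $k$-th valuation ring, $a$ and $b$ have valuations $2$
and $1$. We compute the residue of $a/b^2$ in $\Bbbk$, first in terms of $\fg'$,
and then by \eqref{taylor}, where $a_0=a_1=b_0=0$. This gives
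\[
\frac{1}{4c\,(z'+2k)^2}=\frac{a_2}{b_1^2\,(z+2k)^2}+\frac{a_3}{b_1^2}.
\]
As this holds for infinitely many $k$, it is an identity of rational functions
in $k$. Comparing poles, we get $z=z'$ in $\Bbbk$. Both $z$ and $z'$ are images
of elements of $Z_\cX$, and reduction modulo the maximal ideal yields
\begin{equation}\label{final}
\eta_\nu(h_\alpha)=\eta_{\sigma(\nu)}(h_{\alpha'}).
\end{equation}

By \eqref{affine}, both sides of \eqref{final} are affine functions of $\nu$. So
\eqref{final} holds for all $\nu\in\Xi$ and all simple roots $\alpha$. Replacing
$\nu$ by $\nu+\beta$, for a simple root $\beta$, we obtain
$\beta(h_\alpha)=\beta'(h_{\alpha'})$. Hence $\alpha\mapsto\alpha'$ extends to
an isomorphism of root systems preserving positive roots. By \eqref{final}, it
maps $[\lambda]$ to $[\lambda']$. This proves (c). \qed

\end{document}
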